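\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fsl}[1]{\mathfrak{sl}_{#1}}
\newcommand{\hreg}{\h_{\mathrm{reg}}}
\newcommand{\Cg}{\mathcal{C}_{\g}}
\newcommand{\Ugh}{U\g^{\h}}
\newcommand{\Uhg}{U_{\hbar}\g}
\newcommand{\Bg}{B_{\g}}
\newcommand{\Pg}{P_{\g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Cartan products and the Casimir connection]
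{Cartan Products and the Monodromy\\ of the Casimir Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex, simple Lie algebra. Millson and Toledano Laredo
studied a flat connection whose residues are the Casimirs of the root
subalgebras of $\g$. They proved that, unless $\g$ is $\fsl{2}$ or
$\fsl{3}$, these Casimirs act reducibly on the zero weight space of some
simple $\g$--module, and deduced that a conjecture of Kwon and Lusztig is
false. We give a short proof which is the same for all Lie types and uses
no branching rule. It rests on a cancellation property of Cartan products.
It also establishes their conjecture that every self--dual simple module
with regular highest weight and non--trivial zero weight space is such an
example. We include short, self--contained proofs of their theorems on
flatness, on generic irreducibility and on $\fsl{3}$.
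\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Knizhnik--Zamolodchikov connection turns modules over a complex, simple
Lie algebra $\g$ into representations of Artin's braid groups. The Casimir
connection does the same for the braid group of type $\g$. It was
introduced by De Concini in unpublished work and by Millson and Toledano
Laredo \cite{MTL}, and a variant appears in \cite{FMTV}. Most of \cite{MTL}
is concerned with whether the resulting representations are irreducible.

In this note we reprove Theorems 1.1--1.5 of \cite{MTL}, keeping their
numbering and using none of the results of that paper. We regard as the
main one the reducibility theorem \ref{th:main}, together with its quantum
counterpart \ref{th:KL}, and it is there that the argument is new.

Fix a Cartan subalgebra $\h\subset\g$ with roots $R\supset R^{+}$ and Weyl
group $W$, and a non--zero multiple $\langle\cdot,\cdot\rangle$ of the
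Killing form. All $\g$--modules are finite--dimensional, and $V[\gamma]$
denotes a weight space. For each root $\alpha$, choose an $\fsl{2}$--triple
$e_\alpha,f_\alpha,h_\alpha$ and set
$$\kappa_\alpha=\frac{\langle\alpha,\alpha\rangle}{2}
(e_\alpha f_\alpha+f_\alpha e_\alpha)\in U\g .$$
This element does not depend on the choice, equals $\kappa_{-\alpha}$ and
commutes with $\h$. Let $\hreg\subset\h$ be the complement of the root
hyperplanes.

\begin{theorem}\label{th:flat}
For every $\g$--module $V$ and every $h\in\IC$, the connection
$$\nabla_\kappa=d-h\sum_{\alpha\in R^{+}}
\frac{d\alpha}{\alpha}\,\kappa_\alpha$$
on $\hreg\times V$ is flat and preserves the weight spaces of $V$.
\end{theorem}

Let $\Bg=\pi_1(\hreg/W)\supset\Pg=\pi_1(\hreg)$ be the full and pure braid
groups. Let $G$ be the connected, simply--connected group with Lie algebra
$\g$, and $T$ the torus with Lie algebra $\h$. Given a Tits extension
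$\wt W\subset N(T)$ of $W$, the connection yields representations
$M_h:\Bg\to GL(V)$, which are recalled in \S\ref{ss:monodromy}. A property
holds for \emph{generic} $h$ if it holds outside the zero set of a non--zero
entire function.

\begin{theorem}\label{th:generic}
For generic $h$, the linear span of $M_h(\Bg)$ (resp.\ $M_h(\Pg)$) is the
subalgebra $\A\subseteq\End(V)$ generated by the $\kappa_\alpha$ and $\wt W$
(resp.\ the $\kappa_\alpha$ and $\wt W\cap T$). Hence a subspace of $V$ is
invariant and irreducible under $\Bg$ (resp.\ $\Pg$) for generic $h$ if, and
only if, it is invariant and irreducible under $\A$.
\end{theorem}

One is thus led to the \emph{Casimir algebra} $\Cg\subseteq\Ugh$ generated
by $\h$ and the $\kappa_\alpha$. Knutson and Procesi asked whether it acts
irreducibly on the weight spaces of simple modules. These are
one--dimensional for $\fsl{2}$, and the next two theorems settle the
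remaining cases. We write $Z$ for the centre of $U\g$ and $2\rho$ for the
sum of the positive roots.

\begin{theorem}\label{th:sl3}
For $\g=\fsl{3}$, the algebra $\Ugh$ is generated by $\Cg$ and $Z$, but not
by $\Cg$ alone. Every weight space of a simple $\fsl{3}$--module is
irreducible under $\Cg$.
\end{theorem}

\begin{theorem}\label{th:main}
Assume that $\g\ncong\fsl{2},\fsl{3}$ and let $V$ be the simple module with
highest weight $2\rho$. Then $V[0]$ is the direct sum of two non--zero
subspaces invariant under $\Cg$ and $W$. Consequently, $\Ugh$ is not
generated by $\Cg$ and $Z$.
\end{theorem}

Kwon and Lusztig conjectured, for $\g=\fsl{n}$, that the quantum Weyl group
action of $\Bg$ on the zero weight space of a simple $\Uhg$--module is
always irreducible \cite{Kw}.

\begin{theorem}\label{th:KL}
Let $\g$ and $V$ be as in theorem \ref{th:main}, and let $\V$ be the
$\Uhg$--module deforming $V$. Then $\V[0]$ is reducible under the quantum
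Weyl group action of $\Bg$, over $\IC((\hbar))$. The Kwon--Lusztig
conjecture therefore fails for every $\g\ncong\fsl{2},\fsl{3}$.
\end{theorem}

Following \cite{MTL}, we obtain the invariant subspaces as eigenspaces of
the Chevalley involution $\Theta_V$ of a self--dual module $V$. The
difficulty is to show that $\Theta_V$ is not a scalar on $V[0]$. Let
$\varpi_i$ be the fundamental weights, and $\varpi_{i^*}$ the highest weight
of the dual of $V_{\varpi_i}$.

\begin{theorem}\label{th:mixed}
Let $V$ be a simple, self--dual $\g$--module with $V[0]\neq0$ whose highest
weight is not a rational multiple of any $\varpi_i+\varpi_{i^*}$. Then
$\Theta_V$ has both eigenvalues $\pm1$ on $V[0]$.
\end{theorem}

The proof writes $V$ as the Cartan product of two self--dual modules whose
highest weights have disjoint supports. If $\Theta_V$ were a scalar on
$V[0]$, a non--constant rational function on $G$ would be invariant under
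two subgroups which together generate $G$. The two exceptions in theorem
\ref{th:main} have a simple explanation: $A_1$ and $A_2$ are the only
connected Dynkin diagrams on which $i\mapsto i^*$ has a single orbit.

The earlier proofs known to us proceed type by type. In \cite{MTL}, the
example for $\g\ncong\fsl{n}$ is the kernel of $\bigwedge^2\g\to\g$, whose
simplicity is quoted from the literature, and the example for $\fsl{n}$ is
found with the Gelfand--Zetlin branching rules. Howard and Millson \cite{HM}
determined the self--dual highest weights some multiple of which gives a
non--scalar $\Theta_V$ on $V[0]$. Le Floch and Smilga \cite{LS} classified
the modules on whose zero weight space the longest element of $W$ is a
scalar, and their result contains theorem \ref{th:mixed} when $-1\in W$.
Both papers rely on branching and on computer calculations. Both also use
Cartan products, to pass from a known example to larger ones. Here the
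Cartan product creates the example, and nothing need be known about the
zero weight spaces of its factors.

We claim less for theorems \ref{th:flat}--\ref{th:sl3}. The commutation
relation behind theorem \ref{th:flat} is Knutson's observation, recorded in
\cite[\S2.1]{MTL}; we replace the appeal to Kohno's flatness criterion by a
change of variable. The proof of theorem \ref{th:generic} is an analytic
form of an argument of Marin \cite[\S2]{Ma}, who applies Nakayama's lemma
over $\IC[[h]]$. One determinant then takes the place of the Grassmannians
and Puiseux series of \cite[\S3]{MTL}. The generation statement in theorem
\ref{th:sl3} is proved along the lines of \cite[\S4.1]{MTL}. The further
results of \cite[\S\S6--8]{MTL}, including the classifications for $\fsl{n}$
and $\g_2$, are not reproved here.

\section{The connection and its monodromy}

\subsection{Proof of theorem \ref{th:flat}}

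Write $\nabla_\kappa=d-hA$. The form $A$ is closed and commutes with $\h$,
so we need only show that $A\wedge A=0$. For a plane $\Pi\subseteq\h^*$
spanned by roots, let $A_\Pi$ be the sum of the terms of $A$ with
$\alpha\in\Pi$. Two distinct positive roots lie in exactly one such plane,
and $d\alpha\wedge d\alpha=0$. Hence
$A\wedge A=\sum_\Pi A_\Pi\wedge A_\Pi$.

Fix $\Pi$ and two roots $\beta,\gamma$ spanning it. For $\alpha\in\Pi$, the
ratio $\alpha/\gamma$ is a function of $t=\beta/\gamma$. Therefore
$$A_\Pi=\frac{d\gamma}{\gamma}\,K+dt\,L,
\qquad K=\sum_{\alpha\in R^{+}\cap\Pi}\kappa_\alpha,$$
where $L$ is a combination of the same $\kappa_\alpha$ with coefficients
depending on $t$. Up to an element of $U\h$, $K$ is the Casimir element of
the reductive subalgebra $\h\oplus\bigoplus_{\alpha\in R\cap\Pi}\g_\alpha$.
It therefore commutes with these $\kappa_\alpha$, and
$A_\Pi\wedge A_\Pi=\frac{d\gamma}{\gamma}\wedge dt\;[K,L]=0$. \qed

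\subsection{The representations $M_h$}\label{ss:monodromy}

Let $e_i,f_i,h_i$ be $\fsl{2}$--triples for the simple roots and $S_i$ the
standard generators of $\Bg$. By a theorem of Tits \cite{Ti}, the assignment
$S_i\mapsto\exp(e_i)\exp(-f_i)\exp(e_i)$ extends to a homomorphism
$\sigma:\Bg\to N(T)$ lifting $\Bg\to W$, and every element of $\sigma(\Pg)$
has square $1$. The Tits extension is $\wt W=\sigma(\Bg)$, so that
$\wt W\cap T=\sigma(\Pg)$.

Fix a base point $t_0\in\hreg$ and compose paths from right to left. An
element $b\in\Bg$ with image $w\in W$ lifts to a path $\wt b$ from $t_0$ to
$w^{-1}t_0$. If $\T_h$ denotes parallel transport for $\nabla_\kappa$, set
$$M_h(b)=\sigma(b)\,\T_h(\wt b).$$
Since $\sigma(b)\kappa_\alpha\sigma(b)^{-1}=\kappa_{w\alpha}$, we have
$\T_h(wp)=\sigma(b)\T_h(p)\sigma(b)^{-1}$ for any path $p$, and it follows
that $M_h$ is a representation. It is the monodromy of the connection
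induced on $\hreg/W$. By Picard iteration, $\T_h(p)$ is an entire function
of $h$ with values in the unital algebra generated by the $\kappa_\alpha$,
and
\begin{equation}\label{eq:picard}
\T_h(p)=1+h\int_pA+O(h^2).
\end{equation}

\section{The algebra spanned by the monodromy}

\begin{proof}[Proof of theorem \ref{th:generic}]
Let $\Gamma$ be $\Bg$ or $\Pg$, so that $\A$ is generated by the
$\kappa_\alpha$ and $\sigma(\Gamma)$. By \S\ref{ss:monodromy},
$M_h(\Gamma)\subset\A$ for every $h$.

For $\alpha\in R^{+}$, let $\ell_\alpha\in\Pg$ wind once around
$\Ker(\alpha)$ and zero times around the other root hyperplanes. Since
$\sigma(\ell_\alpha^2)=1$, equation \eqref{eq:picard} shows that
$$k_\alpha(h)=\frac{M_h(\ell_\alpha^2)-1}{4\pi ih}$$
is entire, with $k_\alpha(0)=\kappa_\alpha$. Let $\F$ be the $\IC$--algebra
of entire $\A$--valued functions generated by the $k_\alpha$ and the
functions $h\mapsto M_h(b)$, $b\in\Gamma$. At any $h\neq0$, the values of
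elements of $\F$ lie in the span of $M_h(\Gamma)$. At $h=0$, they include
the generators of $\A$, and so fill $\A$.

Choose $a_1,\ldots,a_d\in\F$ whose values at $0$ form a basis of $\A$, and
let $D(h)$ be the determinant of $a_1(h),\ldots,a_d(h)$ in that basis. Then
$D$ is entire, $D(0)=1$, and $M_h(\Gamma)$ spans $\A$ whenever $hD(h)\neq0$.
For these $h$, $M_h(\Gamma)$ and $\A$ have the same invariant subspaces.
\end{proof}

\section{Irreducibility under the Casimir algebra}

In this section we prove theorems \ref{th:sl3}, \ref{th:mixed} and
\ref{th:main}. We shall use the fact that a weight space $V[\gamma]$ of a
simple module is irreducible under $\Ugh$. Indeed, if $v,v'\in V[\gamma]$
and $v\neq0$, then $v'=uv$ for some $u\in U\g$, and $u$ may be replaced by
its component of weight zero. Since $Z$ acts on $V$ by scalars,
\begin{equation}\label{eq:gen}
\text{if $\Cg$ and $Z$ generate $\Ugh$, then $V[\gamma]$ is irreducible
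under $\Cg$.}
\end{equation}

\subsection{The Chevalley involution}\label{ss:chevalley}

We recall a construction from \cite[\S4.3]{MTL}. Let $\Theta$ be the
automorphism of $\g$ given by $e_i\mapsto-f_i$, $f_i\mapsto-e_i$,
$h_i\mapsto-h_i$. It maps the pair $(e_\alpha,f_\alpha)$ to
$(cf_\alpha,c^{-1}e_\alpha)$ for some $c\neq0$, and so fixes $\kappa_\alpha$.

Twisting a simple module $V$ by $\Theta$ negates its weights, so the twisted
module is isomorphic to $V^*$. If $V$ is self--dual, there is therefore an
invertible operator $\Theta_V$ on $V$ such that
$$\Theta_V\,x=\Theta(x)\,\Theta_V,\qquad x\in\g .$$
By Schur's lemma we may arrange that $\Theta_V^2=1$, which determines
$\Theta_V$ up to sign. It maps $V[\gamma]$ onto $V[-\gamma]$ and commutes
with the $\kappa_\alpha$. It also commutes with $e_i-f_i$, hence with the
representatives $\exp(\frac{\pi}{2}(e_i-f_i))$ of the simple reflections.
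Thus \emph{the eigenspaces of $\Theta_V$ on $V[0]$ are invariant under $\Cg$
and $W$}.

\subsection{The case of $\fsl{3}$}

\begin{proof}[Proof of theorem \ref{th:sl3}]
Let $\mathcal{D}$ be the algebra generated by $\Cg$ and $Z$. It is enough to
show that $\gr\mathcal{D}=S\g^{\h}$. Regard the matrix unit $E_{ij}$,
$i\neq j$, as an arrow from $i$ to $j$. In a monomial of weight zero, as
many arrows enter each vertex as leave it, so the arrows split into cycles.
Hence $S\g^{\h}$ is generated by $\h$, the $E_{ij}E_{ji}$ and
$$c_+=E_{12}E_{23}E_{31},\qquad c_-=E_{13}E_{32}E_{21}.$$
Now $\gr\mathcal{D}$ contains $\h$ and the $E_{ij}E_{ji}$. It contains
$c_--c_+$, which is the symbol of $[E_{12}E_{21},E_{23}E_{32}]$. It also
contains the cubic invariant $\operatorname{tr}X^3$, which is $3(c_++c_-)$
plus a polynomial in $\h$ and the $E_{ij}E_{ji}$. Thus $\mathcal{D}=\Ugh$,
and irreducibility follows from \eqref{eq:gen}.

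The module $V=S^3\IC^3$ has a one--dimensional zero weight space. Since
$\Theta$ fixes the $\kappa_\alpha$, every element of $\Cg$ acts by the same
scalar on $V[0]$ and on $V^*[0]$. But $V\ncong V^*$, so some element of $Z$
acts on them by different scalars. Hence $\Cg\neq\Ugh$.
\end{proof}

\subsection{Cancellation in Cartan products}

For a dominant weight $\lambda$, let $V_\lambda$ be the corresponding simple
module and $v_\lambda$ its highest weight vector. The \emph{support} of
$\lambda$ is the set of $i$ with $\lambda(h_i)\neq0$; for any other $i$ we
have $f_iv_\lambda=0$. The module $V_{\lambda+\mu}$ occurs exactly once in
$V_\lambda\otimes V_\mu$, as the span of the vectors
$gv_\lambda\otimes gv_\mu$, $g\in G$. We identify it with this submodule,
the \emph{Cartan product}.

\begin{lemma}\label{le:cancel}
Let $\lambda,\mu$ have disjoint supports, and let $\xi,\xi'\in V_\lambda^*$
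and $\eta,\eta'\in V_\mu^*$ be non--zero. If the linear forms
$\xi\otimes\eta$ and $\xi'\otimes\eta'$ agree on $V_{\lambda+\mu}$, then
$\xi$ and $\xi'$ are proportional.
\end{lemma}

\begin{proof}
The vectors $gv_\lambda$ span $V_\lambda$, so $g\mapsto\xi(gv_\lambda)$ is a
non--zero regular function on the irreducible variety $G$. The same holds
for the other three forms. Evaluating on $gv_\lambda\otimes gv_\mu$ gives an
equality of rational functions
$$F(g)=\frac{\xi'(gv_\lambda)}{\xi(gv_\lambda)}
=\frac{\eta(gv_\mu)}{\eta'(gv_\mu)} .$$
Thus $F$ is invariant under right translation by any element of $G$ which
fixes either $v_\lambda$ or $v_\mu$. Each $\exp(te_i)$ fixes both vectors.
Each $\exp(tf_i)$ fixes at least one, because the supports are disjoint.
These elements generate $G$, so $F$ is a constant $c$, and $\xi'=c\,\xi$.
\end{proof}

\begin{lemma}\label{le:weight}
If $\lambda,\mu\neq0$ and $V_{\lambda+\mu}[0]\neq0$, there is a weight
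$\gamma\neq0$ such that $V_\lambda[\gamma]\neq0$ and $V_\mu[-\gamma]\neq0$.
\end{lemma}

\begin{proof}
Since $V_{\lambda+\mu}\subseteq V_\lambda\otimes V_\mu$, some $\gamma$ has
the last two properties. Suppose that it is $0$. The root vectors of the
short roots generate $\g$, since a long root is a sum of two short ones (if
there is one root length, call all roots short). They therefore cannot all
annihilate a non--zero vector of $V_\lambda[0]$. So one short root is a
weight of $V_\lambda$, and by $W$--invariance all of them are. The same
holds for $V_\mu$, and we may take for $\gamma$ any short root.
\end{proof}

\subsection{The case of $\g\ncong\fsl{2},\fsl{3}$}

\begin{proof}[Proof of theorem \ref{th:mixed}]
The highest weight of $V$ is invariant under $i\mapsto i^*$, and by
hypothesis its support contains at least two orbits of this involution.
Write it as $\lambda+\mu$, where $\lambda$ is its part supported on one of
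these orbits. Then $\lambda$ and $\mu$ are non--zero and have disjoint
supports, and $V_\lambda$, $V_\mu$ are self--dual. Let
$\Theta_\lambda,\Theta_\mu$ be their Chevalley involutions. The operator
$\Theta_\lambda\otimes\Theta_\mu$ maps $V\subseteq V_\lambda\otimes V_\mu$
onto a submodule isomorphic to $V^*\cong V$, hence onto $V$ itself. We may
take $\Theta_V$ to be its restriction.

Let $\gamma$ be given by lemma \ref{le:weight}. Choose non--zero linear
forms $\xi$ on $V_\lambda$ and $\eta$ on $V_\mu$ which vanish on all weight
spaces except $V_\lambda[\gamma]$ and $V_\mu[-\gamma]$ respectively. Suppose
that $\Theta_V$ acts on $V[0]$ by a sign $\varepsilon$. Then
$$\xi\otimes\eta\qquad\text{and}\qquad
\varepsilon\,(\xi\circ\Theta_\lambda)\otimes(\eta\circ\Theta_\mu)$$
agree on $V[0]$, and both vanish on the other weight spaces of $V$. By lemma
\ref{le:cancel}, $\xi\circ\Theta_\lambda$ is proportional to $\xi$. This is
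impossible: $\Theta_\lambda$ maps $V_\lambda[\gamma]$ to
$V_\lambda[-\gamma]$, so $\xi\circ\Theta_\lambda$ vanishes on
$V_\lambda[\gamma]$ while $\xi$ does not.
\end{proof}

\begin{corollary}\label{co:regular}
Assume that $\g\ncong\fsl{2},\fsl{3}$ and let $V$ be a simple, self--dual
module with regular highest weight and $V[0]\neq0$. Then $\Theta_V$ splits
$V[0]$ into two non--zero subspaces invariant under $\Cg$ and $W$.
\end{corollary}

\begin{proof}
If $i\mapsto i^*$ has a single orbit, then either $\g$ has rank $1$, or it
has rank $2$ and its simple roots have the same length. Both cases are
excluded. A regular weight has full support, so theorem \ref{th:mixed}
applies, and we conclude by \S\ref{ss:chevalley}.
\end{proof}

\begin{proof}[Proof of theorem \ref{th:main}]
The weight $2\rho=2\sum_i\varpi_i$ is regular and invariant under
$i\mapsto i^*$. It lies in the root lattice, so $V_{2\rho}[0]\neq0$. Apply
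corollary \ref{co:regular}, and then \eqref{eq:gen}.
\end{proof}

\begin{remark}
Corollary \ref{co:regular} proves the second conjecture of
\cite[\S7.3]{MTL}. That conjecture is verified there for $\fsl{n}$ and
$\g_2$ and reported for the other classical algebras. When $-1\in W$, it
also follows from \cite{LS}.
\end{remark}

\section{The quantum Weyl group action}

\subsection{Two standard facts}

Let $E_i,F_i,H_i$ be the generators of the Drinfeld--Jimbo algebra $\Uhg$
over $\IC[[\hbar]]$. We consider modules which are free of finite rank over
$\IC[[\hbar]]$, and use the following.

\begin{enumerate}
\item[(a)] Reduction mod $\hbar$ is a bijection between the isomorphism
classes of such modules and those of $\g$--modules, and it is compatible
with weight spaces \cite{Dr}.
\item[(b)] Under $E_i,F_i,H_i$, such a module is a direct sum of
deformations of simple $\fsl{2}$--modules. On the line $H_i=0$ of a summand
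of rank $2n+1$, the quantum Weyl group operator $S_i$ acts by a scalar
depending only on $i$ and $n$ \cite[\S5.2]{Lu}. The element $E_iF_i$ acts
there by the product of quantum integers $[n]_i[n+1]_i$, which is $n(n+1)$
mod $\hbar$.
\end{enumerate}

The numbers $n(n+1)$ are distinct. By (b) and Lagrange interpolation, the
restriction of $S_i$ to the zero weight space is therefore a polynomial in
$E_iF_i$ with coefficients in $\IC[[\hbar]]$.

\subsection{Proof of theorem \ref{th:KL}}

Let $\Theta_\hbar$ be the automorphism of $\Uhg$ given by $E_i\mapsto-F_i$,
$F_i\mapsto-E_i$, $H_i\mapsto-H_i$. Since $V$ is self--dual, (a) shows that
$\V$ is isomorphic to its twist by $\Theta_\hbar$. So there is an invertible
$\IC[[\hbar]]$--linear operator $\Phi$ on $\V$ with
$\Phi x=\Theta_\hbar(x)\Phi$ for all $x\in\Uhg$. Its square commutes with
$\Uhg$ and preserves the highest weight line, which generates $\V$. Thus
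$\Phi^2$ is multiplication by a unit of $\IC[[\hbar]]$. Dividing by a square
root of this unit, we may assume that $\Phi^2=1$. Then $\Phi$ reduces to
$\pm\Theta_V$ mod $\hbar$.

The operator $\Phi$ preserves $\V[0]$. By corollary \ref{co:regular}, both
projections $(1\pm\Phi)/2$ are non--zero there, since they are non--zero mod
$\hbar$. On $\V[0]$ we have $E_iF_i=F_iE_i$, so that
$$\Phi E_iF_i=F_iE_i\Phi=E_iF_i\Phi .$$
Hence $\Phi$ commutes with every $S_i$ on $\V[0]$. Its two eigenspaces are
non--zero, complementary and invariant under $\Bg$, and they remain so over
$\IC((\hbar))$. \qed

\begin{remark}
The same proof applies to every $V$ satisfying the hypotheses of theorem
\ref{th:mixed}. It needs no isomorphism $\Uhg\cong U\g[[\hbar]]$ compatible
with the two Chevalley involutions, such as the one constructed in
\cite[\S5.2]{MTL}.
\end{remark}

\end{document}
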